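\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\M}{{\sf M}}
\newcommand{\N}{{\sf N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dr}{\mathrm{dR}}
\newcommand{\bdr}{\mathrm{BdR}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
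\newcommand{\gr}{\operatorname{gr}}
\newcommand{\RP}[1]{{\rm R}^{#1}{\rm Pic}}

\begin{document}
\title[Motivic periods over transcendental fields]{Motivic periods over transcendental subfields of the complex numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Betti--de Rham realization of 1-motives is known to be fully faithful over the algebraic numbers. We prove that it remains so over the algebraic closure of $\Q(t_1,\dots,t_d)$ in two cases: when $t$ has sufficiently good algebraic approximations, and when $t$ avoids a countable union of analytic hypersurfaces. The first case covers an explicit subfield of $\C$ which is isomorphic to $\C$. Over these fields the period regulator on motivic cohomology $H^{p,q}$ is onto for $p\leq 1$. Over any transcendental field it fails to be onto for $2\leq q\leq p$. Granting a recently announced period theorem of OpenAI, it is onto in all other bidegrees over the fields of the second kind, which include $\Qb$.
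\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Fix a subfield $K$ of $\C$. A 1-motive $\M$ over $K$ has a lattice $T_\Z(\M_\C)$ and a $K$-vector space $T_\dr(\M)$, whose complexifications are identified by a period isomorphism $\varpi$. These data form its Betti--de Rham realization $T_\bdr(\M)$. Andreatta, Barbieri-Viale and Bertapelle proved that the functor $T_\bdr$ is fully faithful if $K\subseteq\Qb$ (see \cite[Thm.~2.7.1 \& Prop.~2.8.1]{ABB}). For a separated $K$-scheme $X$ of finite type they also defined a period regulator
$$r^{p,q}_\varpi\colon H^{p,q}(X)\to H^{p,q}_\varpi(X):=H^p_\dr(X)\cap H^p(X_\an,\Z(q))$$
on \'etale motivic cohomology. They conjectured that it is onto when $K=\Qb$, and proved this for $p\leq 1$.

Over $\Qb$ much more is now known. Huber and W\"ustholz \cite{HW} found all linear relations between periods of 1-motives. The results of Bost and Charles \cite{BC} on abelian varieties were extended in \cite{KSV}, \cite{Ka} and \cite{Ji}. Most recently, OpenAI \cite{O1,O2} has announced that algebraic relations between periods are preserved by the Mumford--Tate group, and has also announced Schanuel's conjecture. A lower bound for transcendence degrees over $\Q$ does not by itself decide whether $T_\bdr$ is full over a given transcendental field.

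The purpose of this paper is to remove the assumption that $K$ is algebraic. Some condition must remain, since fullness fails over $\Q(2\pi i)$ and over $\Q(e)$. We say that $t\in\C^d$ is \emph{rapidly approximable} if, for every $\kappa$, there are arbitrarily large $\sigma$ and algebraic points $a$ of degree and logarithmic height at most $\sigma$ such that
$$|t-a|\leq\exp(-\sigma^\kappa).$$
We say that $t$ is \emph{general} if it lies outside a certain countable union of analytic hypersurfaces, defined in \S\ref{ss:general}. For $d=1$ this excludes only countably many numbers.

Our main result (see Theorem~\ref{main}) is that \emph{$T_\bdr$ is fully faithful over every subfield of $\overline{\Q(t)}$ if $t$ is rapidly approximable or general}. More precisely, a rational subspace of $T_\Q(\M_\C)$ whose complex span is defined over such a field is a sub-Hodge structure. The case $d=0$ is the theorem of \cite{ABB}. The result applies to the algebraic closure of the field generated by all the numbers
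$$\sum_{k\geq 1}\epsilon_k\,2^{-2^{k!}},\qquad \epsilon_k\in\{0,1\},$$
which is isomorphic to $\C$. Hence every field of characteristic zero and of cardinality at most $2^{\aleph_0}$ has a complex embedding for which $T_\bdr$ is fully faithful (see Corollary~\ref{cor:embed}).

The transcendence theorems used in \cite{ABB} are false over some of these fields; even the Gelfond--Schneider theorem fails (see Remark~\ref{rem:GS}). Instead we prove an approximate Schneider--Lang theorem which is uniform in algebraic families of commutative groups (see Proposition~\ref{SL}). It produces algebraic subgroups only in fibres close to the given one, and we have no useful control of their degrees. They do, however, all satisfy one closed numerical condition, and this condition characterizes sub-Hodge structures (see Lemma~\ref{chi}).

Deducing algebraic independence from good approximation goes back to Liouville, and fields of Liouville numbers are studied in \cite{KTW}. For the 1-motives $[\Z\to\G_m]$ the required estimate is classical (see \cite{NW}). Lower bounds for linear forms in logarithms on a fixed commutative group are proved in \cite{PW} and \cite{Gau}, whereas here the group varies with $t$. The case of general $t$ is a standard specialization argument (cf.\ \cite{Ay} for the functional period conjecture).

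We then turn to the period regulator, for $K$ algebraically closed. Over the fields above it is onto for $p\leq 1$ and all twists (see Theorem~\ref{deg1}). Over \emph{every} transcendental field, and for every pair with $2\leq q\leq p$, there is a scheme for which it is not onto (see Theorem~\ref{fail}). Finally, we use the theorem of OpenAI in the form (P) stated in \S\ref{ss:higher}. Granting (P), the regulator is onto for all schemes and in all degrees if $q\leq 1$ or $q>p$, over $\Qb$ and over all general fields (see Theorem~\ref{higher}). For a general transcendental field this gives the exact range:
$$r^{p,q}_\varpi\text{ is onto for all }X\iff q\leq 1\text{ or }q>p.$$

Only two statements depend on more than published results. Theorem~\ref{higher} and its corollary use (P). The converse part of Proposition~\ref{degone}, an exact criterion for fullness in transcendence degree one, uses Andr\'e's generalized period conjecture. We do not obtain an unconditional description of all fields over which $T_\bdr$ is full, and our approximation condition is not satisfied by all Liouville numbers. The conjecture of \cite{ABB} over $\Qb$ remains open for $2\leq q\leq p$.

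\section{Base fields: approximation and specialization}
Algebraic closures of subfields of $\C$ are taken in $\C$. We write $|\cdot|$ for the maximum norm on $\C^n$.

\subsection{Sizes}
Let $\sigma\geq 2$ be an integer. A point $a\in\Qb^n$ has \emph{size} $\leq\sigma$ if $[\Q(a):\Q]\leq\sigma$, all conjugates of its coordinates have modulus $\leq e^\sigma$, and $\delta a$ is integral for some positive integer $\delta\leq e^\sigma$. Up to replacing $\sigma$ by a fixed power, this is the same as bounding the degree and the logarithmic Weil height by $\sigma$.

Let $w\geq 1$ be an integer. A polynomial with integer coefficients has \emph{complexity} $\leq w$ if its degree is $\leq w$ and the sum of the moduli of its coefficients is $\leq e^w$. We recall the inequalities of Liouville and Siegel in this notation.

\begin{lemma}\label{size}
Let $a$ have size $\leq\sigma$, and let $f$ and $f_{j\mu}$ $(1\leq j\leq J$, $1\leq\mu\leq L)$ have complexity $\leq w$.
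\begin{itemize}
\item[1)] If $f(a)\neq 0$ then $|f(a)|\geq e^{-3w\sigma^2}$.
\item[2)] If $L\geq 2\sigma J$, there are integers $b_\mu$, not all zero, such that $|b_\mu|\leq 6Le^{3w\sigma}$ and $\sum_\mu b_\mu f_{j\mu}(a)=0$ for all $j$.
\item[3)] If $z\in\C^n$ and $|z-a|\leq 1$, then $|f(z)-f(a)|\leq e^{cw}|z-a|$, where $c$ depends only on $z$.
\end{itemize}
\end{lemma}
\begin{proof}
The number $\delta^wf(a)$ is an algebraic integer whose conjugates have modulus at most $B:=e^{3w\sigma}$. Taking its norm gives 1).

For 2), put $H=\lceil 5LB\rceil$. Two algebraic integers are equal if all conjugates of their difference have modulus $<1$. Covering the Minkowski space of $\Q(a)$ by cubes of side $1/2$, we see that each form $\delta^w\sum_\mu b_\mu f_{j\mu}(a)$ takes at most $(5LHB)^\sigma$ values on $\{0,\dots,H\}^L$. As $(5LHB)^{\sigma J}\leq H^{2\sigma J}<(H+1)^L$, two vectors give the same $J$ values. Their difference is a solution.

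Part 3) is the mean value inequality.
\end{proof}

\subsection{Rapidly approximable fields}
\begin{defn}
A tuple $t\in\C^d$ is \emph{rapidly approximable} if for every $\kappa\geq 2$ there are an integer $\sigma\geq\kappa$ and $a\in\Qb^d$ of size $\leq\sigma$ with $|t-a|\leq\exp(-\sigma^\kappa)$. A field $K\subseteq\C$ is \emph{rapidly approximable} if each of its finitely generated subfields lies in $\overline{\Q(t)}$ for some such $t$.
\end{defn}
The property passes to subtuples. So in the second definition we may take $t$ algebraically independent.

\begin{example}\label{ex:field}
For $\epsilon\in\{0,1\}^{\mathbb N}$ let $\xi_\epsilon=\sum_{k\geq 1}\epsilon_k2^{-2^{k!}}$. Truncate finitely many of these series after the $k$-th term, where $k\geq 2$. This gives a rational point of size $\leq\sigma:=2^{k!}$, and the error is at most $2\cdot 2^{-\sigma^{k+1}}\leq\exp(-\sigma^k)$. Hence the algebraic closure $K_\infty$ of the field generated by all the $\xi_\epsilon$ is rapidly approximable. It has cardinality $2^{\aleph_0}$, so it is isomorphic to $\C$.
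\end{example}

Let $t\in\C^d$ be algebraically independent. A \emph{model} of $t$ is a pair $(U,s)$, where $U=\Spec R$ is integral and \'etale over $\mathbb A^d_\Q$ and $s\in U(\C)$ lies over $t$. Evaluation at $s$ embeds $R$ in $\C$, and $\overline{\Q(t)}$ is the filtered union of these rings. Thus data of finite presentation over $\overline{\Q(t)}$ extend to some model. To \emph{refine} a model is to enlarge $R$. The map $U(\C)\to\C^d$ is a local isomorphism, so $U(\Qb)$ is dense in $U(\C)$.

\begin{lemma}\label{lift}
Let $(U,s)$ be a model of a rapidly approximable tuple $t$, and let $x=(x_1,\dots,x_l)$ generate the $\Q$-algebra $R$. For every $\kappa$ there are $\sigma\geq\kappa$ and $s'\in U(\Qb)$ such that $x(s')$ has size $\leq\sigma$ and $|x(s)-x(s')|\leq\exp(-\sigma^\kappa)$.
\end{lemma}
\begin{proof}
A point $a$ of size $\leq\sigma$ close to $t$ lifts to a point $s'$ with $|x(s)-x(s')|\leq c|t-a|$. Each $x_i$ satisfies a fixed equation over $\Z[t]$, whose leading coefficient does not vanish at $a$. Apply Lemma~\ref{size}~1) to the conjugates of this coefficient, and use its norm as a denominator. This shows that $x(s')$ has size $\leq c\sigma^2$, which is $\leq\sigma^3$ for large $\sigma$. It remains to choose $a$ for a large enough exponent and to replace $\sigma$ by $\sigma^3$.
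\end{proof}

\subsection{General fields}\label{ss:general}
For each integral affine scheme $U$ \'etale over $\mathbb A^d_\Q$, fix a countable basis of the topology of $U(\C)$ consisting of balls $\Delta$. Consider a 1-motive or a smooth projective scheme over $U$. Pairing a flat rational homology class on $\Delta$ with an algebraic section of the de Rham cohomology bundle gives a holomorphic function on $\Delta$. Let $\mathscr P(\Delta)$ be the ring generated by all these functions, by $\mathcal O(U)$ and by $(2\pi i)^{\pm 1}$. It is countable.

Let $\mathcal E_d\subset\C^d$ be the union, over all $U$ and $\Delta$, of the images of the zero sets of the non-zero elements of $\mathscr P(\Delta)$. This is a countable union of local analytic hypersurfaces. It has measure zero, $\mathcal E_1$ is countable and $\mathcal E_0$ is empty.

\begin{defn}
A tuple $t\in\C^d$ is \emph{general} if $t\notin\mathcal E_d$. A field $K\subseteq\C$ is \emph{general} if each of its finitely generated subfields lies in $\overline{\Q(t)}$ for some general $t$. A field is \emph{admissible} if it is general or rapidly approximable.
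\end{defn}
A general tuple is algebraically independent. If $(U,s)$ is a model of it and $s\in\Delta$, then an element of $\mathscr P(\Delta)$ vanishing at $s$ vanishes on $\Delta$. Both classes of fields contain $\Qb$, and both are stable under passing to subfields and to algebraic closures.

\section{Periods of 1-motives: fullness over transcendental fields}
\subsection{A numerical criterion}
Let $\M=[{\sf u}\colon{\sf L}\to{\sf G}]$ be a Deligne 1-motive, let ${\sf T}$ be the maximal torus of ${\sf G}$, and let $[{\sf u}^\natural\colon{\sf L}\to{\sf G}^\natural]$ be the universal vector extension. The space $T_\dr(\M)=\Lie{\sf G}^\natural$ has subspaces
$$F^0=\Lie\bigl(\ker({\sf G}^\natural\to{\sf G})\bigr),\qquad W_{-2}=\Lie{\sf T}\ \subseteq\ W_{-1}=T_\dr({\sf G}).$$
For a 1-motive over a base scheme these are subbundles, and all the constructions commute with base change (see \cite{AB}).

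Over $\C$ the period isomorphism identifies $T_\Z(\M)\otimes\C$ with $\Lie{\sf G}^\natural$, respecting both filtrations (see \cite[10.1.8]{De} and \cite[\S 2.2]{ABB}). The kernel of $\exp$ is then $W_{-1}T_\Z(\M)$. If $\lambda\in T_\Z(\M)$ has image $l\in{\sf L}$, then
\begin{equation}\label{explattice}
\exp\lambda={\sf u}^\natural(l).
\end{equation}
For a complex subspace $V\subseteq\Lie{\sf G}^\natural$ we set
$$\chi(V):=2\dim(V\cap F^0)+\dim(V\cap W_{-1})+\dim(V\cap W_{-2}).$$

\begin{lemma}\label{chi}
Let $\M$ be a 1-motive over $\C$.
\begin{itemize}
\item[1)] If $V$ is the Lie algebra of an algebraic subgroup of ${\sf G}^\natural$, then $\chi(V)\geq 2\dim V$.
\item[2)] If $V=\Lambda\otimes\C$ for a subspace $\Lambda\subseteq T_\Q(\M)$, and $\chi(V)\geq 2\dim V$, then $\Lambda$ is a mixed Hodge substructure.
\end{itemize}
\end{lemma}
\begin{proof}
1) Write $V=\Lie Z$, with $Z$ an extension of an abelian variety of dimension $g$ by $\G_m^a\times\G_a^b$. The torus lies in ${\sf T}$, and the vector group maps to zero in ${\sf G}$. So $\dim(V\cap W_{-2})\geq a$ and $\dim(V\cap F^0)\geq b$. The kernel of $\exp_Z$ is a subgroup of rank $a+2g$ of $W_{-1}T_\Z(\M)$. A basis of $T_\Z(\M)$ is linearly independent over $\C$, so $\dim(V\cap W_{-1})\geq a+2g$. Adding up gives $\chi(V)\geq 2(a+b+g)$.

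2) Give $V$ the induced filtrations. Put $d_j=\dim\gr_j^WV$, and let $f_j$ be the dimension of the image of $V\cap F^0\cap W_j$ in $\gr^W_jV$. Then $f_{-2}=0$ and $f_0\leq d_0$. Also $2f_{-1}\leq d_{-1}$, because $\gr_{-1}^WV$ is stable under conjugation and $F^0\cap\overline{F^0}=0$ in weight $-1$. Therefore
$$\chi(V)=2f_0+2f_{-1}+d_{-1}+2d_{-2}\leq 2\dim V.$$
Equality forces $f_0=d_0$ and $2f_{-1}=d_{-1}$. This says that each $\gr^W_j\Lambda$ is a Hodge structure of weight $j$.
\end{proof}

\subsection{Transcendence in families}
For $d=0$ the following statement is the theorem of Waldschmidt \cite[Thm.~5.2.1]{Wal} used in \cite{ABB}. We follow the same method, that of Schneider and Lang for Cartesian products. The auxiliary function is constructed in one fibre and estimated in another.

\begin{prop}\label{SL}
Let $(U,s)$ be a model of an algebraically independent tuple. Let $\cG$ be a smooth commutative $U$-group scheme of finite type with geometrically connected fibres, and let $\cV\subseteq\Lie\cG$ be a subbundle of rank $r\geq 1$. Suppose that $\cV_s$ has a basis $u_1,\dots,u_r$ such that $\exp u_i=\gamma_i(s)$, with $\gamma_i\in\cG(U)$.

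After refining the model, there are generators $x$ of $R$ and a constant $\kappa$ with the following property. Let $\sigma\geq\kappa$, and let $s'\in U(\Qb)$ be such that $x(s')$ has size $\leq\sigma$ and
$$|x(s)-x(s')|\leq\exp(-\sigma^\kappa).$$
Then $\cV_{s'}$ is the Lie algebra of an algebraic subgroup of $\cG_{s'}$.
\end{prop}

We use the multiplicity estimate of Gabrielov \cite{Ga}. Consider a polynomial vector field of degree $\leq b$ on $\C^n$, and a point at which it does not vanish. If a polynomial of degree $\leq D$ is not identically zero on the trajectory through this point, then its order of vanishing there along the trajectory is at most $c(n,b)D^{2n}$.

\begin{proof}
Throughout, $c$ denotes positive constants which depend on the fixed data, but not on $\sigma$, $s'$ or $\kappa$. We take $\kappa$, and hence $\sigma$, large. A number is \emph{negligible} if its modulus is at most $\exp(\sigma^c-\sigma^\kappa)$.

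\smallskip
\emph{Step 0: equations.} Use Serre's projective embedding of the geometric generic fibre (see \cite[Appendice II]{Wal} and \cite{FW}), and refine the model so that it extends to an immersion $\cG\hookrightarrow\mathbb P^N_U$. The exponential map of $\cG_s$ lifts to an entire map $\Theta\colon\Lie\cG_s\to\C^{N+1}\setminus\{0\}$ such that
\begin{equation}\label{growth}
\bigl|\log|\Theta(v)|\bigr|\leq c(1+|v|^2).
\end{equation}
Indeed, the embedding is defined by a line bundle $\mathcal L\otimes\mathcal O(E)$ on an equivariant compactification. Here $\mathcal L$ comes from the abelian quotient and $E$ is an invariant divisor supported on the boundary. On $\Lie\cG_s$ the first factor has a theta trivialization, of logarithmic norm $O(1+|v|^2)$. The second is trivialized by its canonical section. This has logarithmic norm $O(1+|v|)$, because translation by an element of a compact subset of $\cG_s(\C)$ changes the norm by a bounded factor.

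After a linear change of coordinates and a further refinement, we have the following data.
\begin{itemize}
\item[(a)] Vectors in $R^{N+1}$, vanishing nowhere on $U$, which represent the sections $0,\gamma_1,\dots,\gamma_r$.
\item[(b)] Finitely many \emph{addition laws}. These are $(N+1)$-tuples of bihomogeneous polynomials over $R$. Each represents the sum wherever it does not vanish, and at each point of $\cG\times_U\cG$ one of them does not vanish. They exist because addition is a morphism and $\cG\times_U\cG$ is integral and quasi-compact.
\item[(c)] An affine open set $\Omega\subseteq\cG\cap\{X_0\neq 0\}$ containing the zero section, and generators $y_1,\dots,y_n$ of the $R$-algebra $\mathcal O(\Omega)$ with $y_j=X_j/X_0$ for $j\leq N$.
\item[(d)] A basis $\partial_1,\dots,\partial_r$ of $\cV$, viewed as invariant derivations, and polynomials $P_{ij}\in R[Y_1,\dots,Y_n]$ with $\partial_iy_j=P_{ij}(y)$.
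\end{itemize}
Choose generators $x$ of $R$ which include all coordinates and coefficients in these data, as well as the $y_j(0)$. We then regard all the data as polynomials over $\Z$ in indeterminates $x$ and further variables. The derivation $\partial_i$ acts on $\Z[x,Y]$ as $\sum_jP_{ij}\,\partial/\partial Y_j$.

Let $s'$ be as in the statement, and suppose that $\cV_{s'}$ is not the Lie algebra of an algebraic subgroup. Put
$$S=\sigma^4,\qquad\Sigma=\{0,\dots,S-1\}^r.$$

\emph{Step 1: translations.} For $m\in\Sigma$, the section $\gamma_m=\sum m_i\gamma_i$ is obtained from the $\gamma_i$ by $O(\log S)$ successive doublings and additions. At each stage apply an addition law whose value at $s'$ is non-zero. Then add the point $(1:Y_1:\dots:Y_N)$, by a law which does not vanish at $(\gamma_m(s'),0)$. This gives a vector $q_m\in\Z[x,Y]^{N+1}$ whose value at $(x(s'),y(0))$ is non-zero. For $m=0$ we take $q_0=(1,Y_1,\dots,Y_N)$.

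Since $R\to\C$ is injective, none of the vectors in this construction vanishes at $s$. So, for $g\in\cG_s(\C)$ near $0$, the vector $q_m(x(s),y(g))$ represents $\gamma_m(s)+g$. Each stage multiplies the complexity by at most a constant. Hence the entries of $q_m$ have complexity $\leq S^{c_1}$, for a fixed integer $c_1\geq 2$. Put
$$D=S^{r(c_1+1)+1},\qquad T=DS^{c_1}.$$
For a form $P\in\Z[X_0,\dots,X_N]$ of degree $D$ and $\tau\in\mathbb N^r$, define
$$a_{m,\tau}(P):=\partial_1^{\tau_1}\cdots\partial_r^{\tau_r}(P\circ q_m)\big|_{Y=y(0)}\ \in\ \Z[x].$$
Write $\|\tau\|=\sum\tau_i$. Applied to a polynomial of degree $k$, a derivation $\partial_i$ raises the degree by at most $c$, and multiplies the sum of the moduli of the coefficients by at most $ck$. So, if $P$ is a monomial, $a_{m,\tau}(P)$ has complexity at most
\begin{equation}\label{complexity}
c\bigl(T+\|\tau\|\log(T+\|\tau\|)\bigr).
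\end{equation}

\emph{Step 2: the auxiliary form.} The Zariski closure $Z$ of $\exp\cV_{s'}$ in the complex group $\cG_{s'}$ is a connected algebraic subgroup. By our supposition $\dim Z\geq r+1$. Thus $r+1$ of the functions $y_1,\dots,y_N$ are algebraically independent on $Z$. This provides $L=\binom{D+r+1}{r+1}$ monomials of degree $D$ which are linearly independent on $Z$. By the choice of $D$,
$$L\geq\frac{D^{r+1}}{(r+1)!}=\frac{S}{(r+1)!}\,S^rT^r\geq 2\sigma S^rT^r.$$
Lemma~\ref{size}~2) and \eqref{complexity} give a non-zero integral combination $P$ of these monomials, with coefficients of modulus $\leq\exp(cT\sigma\log\sigma)$, such that
$$a_{m,\tau}(P)(s')=0\qquad(m\in\Sigma,\ \|\tau\|<T).$$

\emph{Step 3: the first non-zero derivative.} The form $P$ does not vanish on $Z$. So the germ $v\mapsto P(1,y_1,\dots,y_N)(\exp v)$ on $\cV_{s'}$ is not zero. Its order equals its order along a generic line $\C v$, where $v=\sum v_i\partial_i$. The curve $z\mapsto y(\exp zv)$ is a non-singular trajectory of the vector field $\sum_{i,j}v_iP_{ij}(x(s'),Y)\,\partial/\partial Y_j$, which has bounded degree. By Gabrielov's estimate the order is at most $cD^{2n}$.

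Let $T'$ be the least value of $\|\tau\|$ for which $a_{m,\tau}(P)(s')\neq 0$ for some $m\in\Sigma$. We have shown that
$$T\leq T'\leq\sigma^c.$$
For $\|\tau\|\leq T'$ the polynomial $a_{m,\tau}(P)$ has complexity $\leq cT'\sigma\log\sigma$. By Lemma~\ref{size}~3), its values at $s$ and $s'$ differ by a negligible amount. So $a_{m,\tau}(P)(s)$ is negligible for $\|\tau\|<T'$. By Lemma~\ref{size}~1), there are $m^0\in\Sigma$ and $\tau^0$ with $\|\tau^0\|=T'$ such that
\begin{equation}\label{lower}
|a_{m^0,\tau^0}(P)(s)|\geq\exp(-cT'\sigma^3\log\sigma).
\end{equation}

\emph{Step 4: an entire function.} For $z\in\C^r$ put $u(z)=\sum z_iu_i$ and $\Phi(z)=P(\Theta(u(z)))$. The map
$$Q_m(\zeta):=q_m\bigl(x(s),y(\exp u(\zeta))\bigr)$$
is holomorphic and bounded by $\exp(cS^{c_1})$ on a fixed polydisc centred at $0$. By Lemma~\ref{size}~1) and 3), some coordinate of $Q_m(0)$ has modulus $\geq\exp(-\sigma^c)$. By Cauchy's inequality, this coordinate keeps at least half its modulus on a polydisc of radius $\exp(-\sigma^c)$. On that polydisc
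$$\Theta(u(m+\zeta))=h_m(\zeta)\,Q_m(\zeta),$$
with $h_m$ holomorphic and bounded by $\exp(\sigma^c)$. Hence the Taylor coefficients of $h_m^D$ of order $\leq T'$ are bounded by $\exp(\sigma^c)$. The lower bound in \eqref{growth} gives $|h_m(0)|^D\geq e^{-cT}$.

Let $\ell(\zeta)\in\C^r$ be the coordinates of $u(\zeta)$ in the basis $(\partial_i)$ of $\cV_s$. The map $\ell$ is a fixed linear automorphism, and
$$\Phi(m+\zeta)=h_m(\zeta)^D\sum_\tau a_{m,\tau}(P)(s)\,\frac{\ell(\zeta)^\tau}{\tau!}.$$
Substituting $\ell$ or $\ell^{-1}$ in a form of degree $k$ multiplies its largest coefficient by at most $e^{ck}$. Step 3 therefore gives two facts.
\begin{itemize}
\item[(i)] All Taylor coefficients of $\Phi$ of order $<T'$ at the points of $\Sigma$ are negligible.
\item[(ii)] Some Taylor coefficient of $\Phi$ of order $T'$ at $m^0$ has modulus at least $\exp(-cT'\sigma^3\log\sigma)$.
\end{itemize}

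\emph{Step 5: interpolation.} Write $|f|_\rho$ for the supremum of $|f|$ on the polydisc of radius $\rho$ centred at $0$. Put $T_1=\lfloor T'/r\rfloor$ and $\Pi(z)=\prod_{j=0}^{S-1}(z-j)^{T_1}$. For an entire function $f$ of one variable, let $If$ be the polynomial of degree $<ST_1$ congruent to $f$ modulo $\Pi$. Hermite's formula
$$f(z)-If(z)=\frac1{2\pi i}\int_{|\zeta|=5S}\frac{\Pi(z)}{\Pi(\zeta)}\,\frac{f(\zeta)}{\zeta-z}\,d\zeta$$
gives $|f-If|_S\leq 2^{1-ST_1}|f|_{5S}$ and $|If|_S\leq 3|f|_{5S}$. Let $I_j$ be this operator in the variable $z_j$. From $1-I_1\cdots I_r=\sum_jI_1\cdots I_{j-1}(1-I_j)$ we obtain
$$|\Phi-I_1\cdots I_r\Phi|_S\leq c\,2^{-ST_1}|\Phi|_{5S}.$$
By \eqref{growth} and Step 2, $|\Phi|_{5S}\leq\exp(cT\sigma\log\sigma)$.

The polynomial $I_1\cdots I_r\Phi$ is determined by the Taylor coefficients of $\Phi$ on $\Sigma$ with all indices $\tau_j<T_1$. These are negligible by (i). Its coefficients are recovered from them by inverting an integer matrix of order $\leq\sigma^c$ whose entries have modulus $\leq\exp(\sigma^c)$. By Cramer's rule $|I_1\cdots I_r\Phi|_S$ is negligible. Since $ST_1\geq T'\sigma^4/2r$ and $T'\leq\sigma^c$, we conclude that
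$$|\Phi|_S\leq\exp(-T'\sigma^4/4r)$$
for large $\kappa$. The unit polydisc centred at $m^0$ lies in the polydisc of radius $S$. Cauchy's inequality now contradicts (ii).
\end{proof}

\begin{remark}\label{rem:GS}
One cannot conclude that $\cV_s$ itself is algebraic. Let $n_1=2$, $n_{k+1}=n_k2^{n_k^k}$, and $t=\sum 1/n_k$. If $a_k$ is the $k$-th partial sum, then $(a_k,2^{a_k})$ has size $\leq n_k$. So $K=\overline{\Q(t,2^t)}$ is rapidly approximable. The line in $\Lie\G_m^2$ spanned by $(\log 2,t\log 2)$ is defined over $K$ and contains a non-zero logarithm of a $K$-point. It is not algebraic, since $t$ is irrational. This phenomenon is known from the simultaneous approximation of $a$, $b$ and $a^b$ (see \cite{Bi}).
\end{remark}

\subsection{Full faithfulness}
Recall that a morphism $T_\bdr(\M)\to T_\bdr(\N)$ is a pair $(\varphi_\Z,\varphi_K)$, consisting of a homomorphism of lattices and a $K$-linear map of de Rham realizations with the same complexification.

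\begin{thm}\label{main}
Let $K\subseteq\C$ be rapidly approximable or general.
\begin{itemize}
\item[1)] Let $\M$ be a 1-motive over $K$ and let $\Lambda\subseteq T_\Q(\M_\C)$ be a subspace. If $\Lambda\otimes\C$ is the complexification of a $K$-subspace of $T_\dr(\M)$, then $\Lambda$ is a mixed Hodge substructure.
\item[2)] The functor $T_\bdr$ is fully faithful on the category of Deligne 1-motives over $K$.
\end{itemize}
\end{thm}
\begin{proof}
1) Assume $r=\dim\Lambda\geq 1$. The data are defined over $\overline{\Q(t)}$, for an algebraically independent tuple $t$ which is rapidly approximable or general. Choose a model $(U,s)$ over which $\M$ extends with constant lattice, and over which the given subspace extends to a subbundle $\cV\subseteq\Lie{\sf G}^\natural$. A basis of $\Lambda\cap T_\Z(\M_\C)$ is a basis of $\cV_s$. By \eqref{explattice} its exponentials are values at $s$ of sections of ${\sf G}^\natural$.

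We claim that every neighbourhood of $s$ contains a point $s'$ at which $\cV_{s'}$ is the Lie algebra of an algebraic subgroup. If $t$ is rapidly approximable, this follows from Proposition~\ref{SL} and Lemma~\ref{lift}. If $t$ is general, extend $\Lambda$ flatly over a ball $\Delta\ni s$. The inclusion $\Lambda\subseteq\cV_z$ is expressed by the vanishing at $z$ of elements of $\mathscr P(\Delta)$. It holds at $s$, hence on all of $\Delta$. At an algebraic point $s'\in\Delta$, the space $\cV_{s'}$ is thus spanned by logarithms of algebraic points. The case $d=0$ of Proposition~\ref{SL} then gives the claim.

The function $z\mapsto\chi(\cV_z)$ is upper semicontinuous on $U(\C)$. Taking $s'$ close to $s$ and using Lemma~\ref{chi}~1), we get
$$\chi(\cV_s)\geq\chi(\cV_{s'})\geq 2r.$$
Lemma~\ref{chi}~2) concludes.

2) By \cite[10.1.3]{De} the Hodge realization is fully faithful over $\C$. In particular $T_\bdr$ and $T_\dr$ are faithful. Let $(\varphi_\Z,\varphi_K)\colon T_\bdr(\M)\to T_\bdr(\N)$ be a morphism. By 1), applied to $\M\oplus\N$, the graph of $\varphi_\Z\otimes\Q$ is a mixed Hodge substructure. Its first projection is a bijective morphism of mixed Hodge structures, hence an isomorphism. So $\varphi_\Z$ is a morphism of mixed Hodge structures, and comes from some $f\colon\M_\C\to\N_\C$.

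Homomorphisms of semiabelian varieties are rigid, so $f$ is defined over $\overline K$. We have $T_\dr(f)=\varphi_K\otimes 1$, so all conjugates of $f$ over $K$ have the same de Rham realization. They are therefore equal, and $f$ descends to $K$.
\end{proof}

\begin{cor}\label{cor:embed}
\begin{itemize}
\item[1)] Every field of characteristic zero and cardinality $\leq 2^{\aleph_0}$ has an embedding in $\C$ for which $T_\bdr$ is fully faithful.
\item[2)] The numbers $t\in\C$ such that $T_\bdr$ is not full over $\overline{\Q(t)}$ form a countable set. For each of them there is a $\kappa$ such that $|t-a|>\exp(-\sigma^\kappa)$ for all $\sigma\geq\kappa$ and all algebraic $a$ of size $\leq\sigma$.
\item[3)] An admissible field does not contain $\pi$.
\end{itemize}
\end{cor}
\begin{proof}
For 1), embed the field in the field $K_\infty$ of Example~\ref{ex:field}. Part 2) is the case $d=1$ of the theorem. For 3), we may assume $K$ algebraically closed. If $2\pi i\in K$, there is a non-zero morphism $T_\bdr([\Z\to 0])\to T_\bdr([0\to\G_m])$, whereas there is none between these 1-motives.
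\end{proof}

\subsection{Transcendence degree one}
The next statement shows that the exceptional set in Corollary~\ref{cor:embed}~2) is infinite. It also determines this set, if one assumes Andr\'e's generalized period conjecture \cite[\S 23.4]{An} for 1-motives:
\begin{equation}\tag{A}
\operatorname{trdeg}_\Q K(\text{periods of }\M)\geq\dim{\rm MT}(\M).
\end{equation}
Here ${\rm MT}$ denotes the Mumford--Tate group. Nothing later depends on this subsection.

\begin{prop}\label{degone}
Let $K\subseteq\C$ be algebraically closed. If $T_\bdr$ is full over $K$, then:
\begin{itemize}
\item[(i)] there is no non-zero $z\in K$ with $e^z\in K$;
\item[(ii)] $\omega^2/\pi\notin K$ for every non-zero period $\omega$ of a regular differential on a CM elliptic curve, both defined over $\Qb$.
\end{itemize}
Conversely, suppose that $K$ has transcendence degree one and that {\rm (A)} holds for 1-motives over $K$. Then {\rm (i)} and {\rm (ii)} imply that $T_\bdr$ is full.
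\end{prop}
\begin{proof}
Suppose that $z,e^z\in K$ and $z\neq 0$. The 1-motive $[\Z\to\G_m]$ given by $1\mapsto e^z$ has the lattice vector $(z,1)\in\Lie(\G_m\times\G_a)$. This vector is $K$-rational but does not lie in $F^0$, so it does not come from a morphism out of $[\Z\to 0]$.

Let $E$ be a CM elliptic curve. In bases of eigenvectors for the CM field, its period matrix is $\operatorname{diag}(\omega,2\pi i/\omega)$ up to algebraic factors. Let $\mathcal H_E$ be the space of endomorphisms of $H_1(E,\Q)$ which are antilinear for the CM field. It has Hodge type $\{(1,-1),(-1,1)\}$. A non-zero element of $\mathcal H_E$ is $K$-rational in de Rham homology if and only if $\omega^2/\pi\in K$. This proves the necessity of (i) and (ii).

For the converse, let $\varphi\neq 0$ be a morphism $T_\bdr(\M)\to T_\bdr(\N)$. View it in the mixed Hodge structure $\mathcal H=\Hom(T_\Q(\M_\C),T_\Q(\N_\C))$, and put $G={\rm MT}(\M\oplus\N)$. The period isomorphism lies on a $G$-torsor defined over $K$ (see \cite{An1}). The $K$-rationality of $\varphi$ confines it to a torsor under the stabilizer of $\varphi$. So (A) gives $\dim(G\cdot\varphi)\leq 1$.

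Let $w$ be minimal with $\varphi\in W_w\mathcal H$, and let $\bar\varphi$ be the image of $\varphi$ in $\gr^W_w\mathcal H$. If $w=\pm2$, then $2\pi i\in K$, contrary to (i). A non-zero real vector of odd weight has a two-dimensional orbit under the Deligne torus, so $w\neq\pm1$. Hence $w=0$.

Suppose that $\bar\varphi$ is not a Hodge class, and consider the span of its orbit modulo Hodge classes. A semisimple group has no one-dimensional orbit in a linear representation. So $G$ acts on this span through a one-dimensional torus. The span is polarizable of type $\{(1,-1),(-1,1)\}$, hence is a sum of copies of some $\mathcal H_E$. There is thus a Hodge morphism $\gr_0^W\mathcal H\to\mathcal H_E$ which does not kill $\bar\varphi$. It respects the de Rham $K$-structures by Deligne's theorem on absolute Hodge cycles \cite{De2}. This contradicts (ii).

So $\bar\varphi$ is a Hodge class. The real Hodge structure $W_0\mathcal H/W_{-2}\mathcal H$ is split, and the component of $\varphi$ of weight $-1$ vanishes by the orbit argument above. Thus $\varphi\in F^0\mathcal H+W_{-2}\mathcal H_\C$. Write $\N=[{\sf F}\to{\sf H}]$, with maximal torus ${\sf T}'$. Then $\varphi$ induces on $W_{-1}$ a homomorphism $g\colon{\sf G}\to{\sf H}$ over $K$. Let $\rho_\M$ and $\rho_\N$ be the quotient maps modulo $F^0$. The $K$-linear map
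$$\psi:=\rho_\N\circ\varphi_K-dg\circ\rho_\M$$
kills $W_{-1}$ and takes values in $\Lie{\sf T}'$. A lattice vector $\lambda$ is $K$-rational modulo $W_{-1}$, so $\psi(\lambda)$ is $K$-rational. Its exponential lies in ${\sf T}'(K)$ by \eqref{explattice}. By (i), $\psi(\lambda)=0$. Hence $\psi=0$ and $\varphi$ preserves $F^0$. We finish as in Theorem~\ref{main}~2).
\end{proof}

\section{The period regulator: range of validity}
By a scheme we mean a separated $K$-scheme of finite type. Except in \S\ref{ss:fail}, the field $K\subseteq\C$ is algebraically closed. Then $r_\varpi^{p,q}$ is onto if and only if it is onto after tensoring with $\Q$ (see \cite[Lemmas 1.4.2 \& 1.4.3]{ABB}). We call the elements of $H^{p,q}_\varpi(X)\otimes\Q$ \emph{period classes}.

\subsection{Reduction to graded pieces}
We need two properties of the Picard 1-motives $\RP{p}(X)$, taken up to isogeny (see \cite[Thm.~6.2.1, Cor.~15.3.1 \& Cor.~16.3.2]{BVK}). They are recalled for $K=\Qb$ in \cite[Lemmas 3.2.1--3.2.3]{ABB}. They involve no transcendence, and hold over every algebraically closed $K\subseteq\C$.
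\begin{itemize}
\item[(a)] There is an injection $\theta^p\colon T_\Q(\RP{p}(X)_\C)\to H^p(X_\an,\Q(1))$ of mixed Hodge structures, compatible with the de Rham $K$-structures. Its image is the largest substructure of 1-motivic type. It is bijective for $p=1$.
\item[(b)] The regulator $r^{p,1}_\varpi\otimes\Q$ is the composite of a surjection
$$H^{p,1}(X)\otimes\Q\to\Hom([\Z\to 0],\RP{p}(X))\otimes\Q$$
with the realization functor and $\theta^p$.
\end{itemize}
We also use the decomposition $M(X\times\G_m)=M(X)\oplus M(X)(1)[1]$. By \cite[Prop.~1.3.1]{ABB} it shows that
\begin{equation}\label{summand}
r_\varpi^{p,q}\text{ for }X\text{ is a direct summand of }r_\varpi^{p+1,q+1}\text{ for }X\times\G_m.
\end{equation}

\begin{lemma}\label{graded}
Let $K$ be admissible. Let $\alpha\in W_0H^p(X_\an,\Q(q))$ be a period class whose image in $\gr_0^W$ is a non-zero Hodge class. Then $q\leq p$. If $q\leq 1$, then $\alpha$ is in the image of $r^{p,q}_\varpi\otimes\Q$.
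\end{lemma}
\begin{proof}
The Hodge types of $H^p(X_\an,\Q)$ lie in $[0,p]^2$, so $0\leq q\leq p$. By \eqref{summand} the case $q=0$ follows from the case $q=1$.

For $q=1$, the subspace $W_{-1}+\Q\alpha$ is a mixed Hodge substructure of 1-motivic type. By (a), $\alpha=\theta^p(\lambda)$ for some $\lambda$. The vector $\lambda$ is $K$-rational, because $\theta^p$ is injective and defined over $K$. By Theorem~\ref{main}~2), a multiple of $\lambda$ comes from a morphism $[\Z\to 0]\to\RP{p}(X)$. Now apply (b).
\end{proof}

\subsection{Degrees zero and one}
\begin{thm}\label{deg1}
Let $K$ be algebraically closed, and rapidly approximable or general. Then $r^{p,q}_\varpi$ is onto for every scheme $X$, for $p\leq 1$ and every $q\geq 0$.
\end{thm}
\begin{proof}
By Lemma~\ref{graded} it suffices to show that a non-zero period class $\alpha$ is a Hodge class. For $p=0$ its existence gives $(2\pi i)^q\in K$, so $q=0$ by Corollary~\ref{cor:embed}~3).

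For $p=1$, use (a) to view $\alpha$ in $T_\Q(\M_\C)(q-1)$, where $\M=\RP{1}(X)$. The corresponding rational line in $T_\Q(\M_\C)$ has a complex span defined over $K$. By Theorem~\ref{main}~1) it is a Hodge substructure, isomorphic to $\Q(j)$ with $j=0$ or $1$. It is therefore the image of a morphism of 1-motives from $[\Z\to 0]$ or $[0\to\G_m]$, and this morphism is defined over $K$. The $K$-rationality of $\alpha$ now gives $(2\pi i)^{j+q-1}\in K$. So $j+q-1=0$, and $\alpha$ is a Hodge class.
\end{proof}

\subsection{Twists at least two}\label{ss:fail}
The following construction uses the principle behind Jannsen's counterexample to Beilinson's Hodge conjecture over $\C$ (see \cite[\S 9]{Ja} and \cite{JL}). A motivic class invisible to the realizations obstructs the lifting of a cohomology class. Here the invisible class is a Steinberg symbol.

\begin{thm}\label{fail}
Let $K\subseteq\C$ be any field which is not algebraic over $\Q$, and let $2\leq q\leq p$. There is an affine $K$-scheme for which $r^{p,q}_\varpi\otimes\Q$ is not onto.
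\end{thm}
\begin{proof}
Let $t\in K$ be transcendental. The symbol $\{t,2\}$ is non-zero in $K_2(K)\otimes\Q$. Otherwise it would be torsion over a finitely generated subfield. That subfield has a discrete valuation $v$, trivial on $\Q$, with $v(t)>0$. The tame symbol at $v$ is $2^{\pm v(t)}$, which is not a root of unity.

Let $Y=\G_m^2$, with coordinates $z_1,z_2$. Let $\nu\colon Y\to X$ identify the four points
$$(1,1),\quad(t,1),\quad(1,2),\quad(t,2)$$
to a single $K$-point. The space $X_\an$ is homotopy equivalent to the wedge of $Y_\an$ with three circles. So $\nu^*$ is an isomorphism on $H^2$ in Betti cohomology, and hence in de Rham cohomology. The class of $d\log z_1\wedge d\log z_2$ thus defines a period class $\alpha\in H^2(X_\an,\Q(2))$.

Suppose that $\alpha$ comes from $\xi\in H^{2,2}(X)\otimes\Q$. The decomposition of $M(\G_m^2)$ gives
$$\nu^*\xi=e+\{z_1,a\}+\{b,z_2\}+n\{z_1,z_2\},$$
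with $e\in K_2(K)\otimes\Q$, $a,b\in K^*\otimes\Q$ and $n\in\Q$. The first three terms have Betti class zero, so $n\neq 0$. The restrictions of $\nu^*\xi$ to the four points are equal. Their sum with signs $+,-,-,+$ is therefore zero. But this sum is $n\{t,2\}$, a contradiction. This settles the case $p=q=2$.

By \eqref{summand}, multiplying by $\G_m$ turns a counterexample in bidegree $(p,q)$ into one in bidegree $(p+1,q+1)$. Let $C$ be the affine line with $0$ and $1$ identified. Then $M(C)=\Z\oplus\Z[1]$, so multiplying by $C$ gives a counterexample in bidegree $(p+1,q)$. These two operations reach all pairs with $2\leq q\leq p$.
\end{proof}

\subsection{Higher degrees}\label{ss:higher}
We now use the following statement over $\Qb$.
\begin{itemize}
\item[(P)] \emph{Let $Y$ be smooth and projective over $\Qb$, and let $H=H^w(Y)(q)$, with period isomorphism $\varpi\colon H_\Q\otimes\C\to H_\dr\otimes\C$. A polynomial over $\Qb$ in the matrix entries of $\varpi$ which vanishes at $\varpi$ also vanishes at $\varpi\circ g$, for every complex point $g$ of the Mumford--Tate group of $H$.}
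\end{itemize}
This is the period orbit theorem of \cite[Thm.~7.3]{O1}, combined with the comparison of arithmetic monodromy and Mumford--Tate groups in \cite{O2}. We quote it as it is applied in \cite[\S 8.4]{Is} (see also \cite[\S 4]{Xi}). These preprints have not been refereed and we have not checked them, so we keep (P) as an explicit assumption. All the new transcendence in the next theorem is contained in (P).

\begin{thm}\label{higher}
Assume {\rm (P)}. Let $K$ be algebraically closed and general, for instance $K=\Qb$. Then $r^{p,q}_\varpi$ is onto for every scheme $X$ and every $p$, provided that $q\leq 1$ or $q>p$.
\end{thm}
\begin{proof}
Let $\alpha\neq 0$ be a period class. Let $w$ be such that $\alpha$ lies in $(W_wH^p(X))(q)$ and has non-zero image $\bar\alpha$ in $(\gr^W_wH^p(X))(q)$. By Lemma~\ref{graded} it suffices to show that $\bar\alpha$ is a Hodge class of type $(0,0)$.

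Consider the weight spectral sequence of a smooth hypercovering of $X$ with a normal crossing compactification (see \cite[\S 8]{De}). Its first differential is made of restriction and Gysin maps between smooth projective varieties. Tate twists can be absorbed by multiplying these varieties by projective spaces. Thus $(\gr^W_wH^p(X))(q)$ embeds in $H/B$, in both realizations, where $H=H^w(Y)(q)$ for a smooth projective $K$-scheme $Y$, and $B\subseteq H$ is the image of a map induced by an algebraic correspondence. Lift $\bar\alpha$ to $\beta\in H_\Q$. Since $\bar\alpha$ is $K$-rational, there is $\eta\in H_\dr$ such that
\begin{equation}\label{affine}
\varpi(\beta)\in\eta+B_\dr\otimes\C.
\end{equation}

Suppose first that $K=\Qb$. Then \eqref{affine} is a system of affine equations over $\Qb$ in the entries of $\varpi$. By (P) it also holds for $\varpi\circ g$, for all $g$ in the Mumford--Tate group. Subtracting gives $g\beta-\beta\in B\otimes\C$. So $\beta$ is invariant modulo $B$, and $\bar\alpha$ is a Hodge class of type $(0,0)$.

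In general, extend $Y$, $\eta$ and the correspondence to a model $(U,s)$ of a general tuple. Then $H/B$ becomes a variation of Hodge structure. Extend $\beta$ flatly over a ball $\Delta\ni s$. By Poincar\'e duality, \eqref{affine} is expressed by the vanishing of elements of $\mathscr P(\Delta)$, so it holds on all of $\Delta$. By the first case, $\beta$ modulo $B$ is a Hodge class of type $(0,0)$ at every algebraic point of $\Delta$. This condition is closed and the algebraic points are dense, so it holds at $s$.
\end{proof}

Together with Theorem~\ref{fail} this gives:
\begin{cor}
Assume {\rm (P)}. Let $K\neq\Qb$ be algebraically closed and general, and let $p,q\geq 0$. The period regulator $r_\varpi^{p,q}$ is onto for all $K$-schemes if and only if $q\leq 1$ or $q>p$.
\end{cor}

\end{document}
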